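\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title[Points of order 18 over quadratic fields]{Points of order 18 on elliptic
curves over quadratic fields and a theorem of Banwait and Derickx}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banwait and Derickx determined, apart from four undecided cases, the quadratic
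fields in a large range over which $\Z/13\Z$, $\Z/16\Z$ and $\Z/18\Z$ occur as
torsion subgroups of elliptic curves. We reprove their result for $\Z/18\Z$ by
classical algebraic number theory, with no Jacobians, $L$-functions or
Mordell--Weil sieve, and we settle the three cases left open for this group. For
the other two groups we prove only the existence statements, so this simplifies
one part of their theorem and not the whole of it.
\end{abstract}

\maketitle

\section{Introduction}

The torsion subgroup of an elliptic curve over a number field $K$ is finite, and
one would like to list the groups that occur for a given $K$. Mazur \cite{Maz}
did this for $K=\Q$. The $26$ groups that occur over at least one quadratic field
were found by Kenku and Momose \cite{KM} and Kamienny \cite{Kam}. We need one
consequence of their list.

\begin{theorem}[Kamienny--Kenku--Momose (1992)]\label{thm:KKM}
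Let $N\in\{13,16,18\}$. If an elliptic curve $E$ over a quadratic field $K$ has a
$K$-rational point of order $N$, then $E(K)_{tors}\cong\Z/N\Z$.
\end{theorem}

Individual quadratic fields were studied by Kamienny and Najman \cite{KN}, Krumm
\cite{Kru} and Trbovi\'c \cite{Trb}, among others. The three groups above are the
difficult ones, because $X_1(N)$ then has genus $2$. Write $T_B(N)$ for the set
of squarefree $d\neq1$ with $|d|<B$ such that $\Z/N\Z$ is the torsion subgroup of
an elliptic curve over $\Q(\sqrt d)$, and put
\begin{align*}
S_{13}&=\{17,113,193,313,481,1153,1417,2257,3769,3961,5449,6217,6641,9881\},\\
S_{18}&=\{33,337,457,1009,1993,2833,7369,8241,9049\},\\
S_{16}&=\{-671,-455,-290,-119,-15,10,15,41,51,\\
&\qquad 70,93,105,205,217,391,546,609,679\}.
\end{align*}

\begin{theorem}[Banwait--Derickx (2024), \cite{BD}]\label{thm:BD}
\
\begin{enumerate}
\item $S_{13}\subseteq T_{10{,}000}(13)\subseteq S_{13}\cup\{9689\}$.
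\item $S_{18}\subseteq T_{10{,}000}(18)\subseteq S_{18}\cup\{2841,4729,9969\}$.
\item $T_{800}(16)=S_{16}$.
\end{enumerate}
\end{theorem}

Theirs is the only proof we know of, and it is a large machine computation. Our
result is the following.

\begin{theorem}\label{thm:main}
\
\begin{enumerate}
\item $T_{10{,}000}(18)=S_{18}$.
\item $S_{13}\subseteq T_{10{,}000}(13)$ and $S_{16}\subseteq T_{800}(16)$.
\end{enumerate}
\end{theorem}

The first statement sharpens part (2) of Theorem~\ref{thm:BD}. \textbf{We do not
reprove the upper bounds in parts (1) and (3)}, so we fall short of a new proof
of the full theorem. No result or computation of \cite{BD} is used in our proofs.

The method rests on two ways of writing the sextic that defines $X_1(18)$ in
terms of a square and a cube. From a point over $\Q(\sqrt d)$, the first produces
an element of $\Q(\sqrt{-3d})$ that generates the cube of an ideal away from $3$,
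but is not a cube modulo $2$. For most $d$ the class group leaves no room for
such an element with the required residues. This reduces the problem to $19$
values of $d$, and Legendre symbols dispose of all of these except $3769$. These
steps make up Section~\ref{sec:18}. Section~\ref{sec:3769} treats $3769$ using
the second identity, and Section~\ref{sec:1316} proves part (2).
Sections~\ref{sec:compare} and~\ref{sec:future} compare the two proofs and
describe what remains.

The general techniques are not ours. Obtaining ideal classes from equations such
as $u^2+Dv^2=4m^3$ goes back to Nagell \cite{Nag}. Descent on genus $2$ curves
given by a square plus a cube was developed by Bruin, Flynn and Testa \cite{BFT}.
Section~\ref{sec:two} is a hand version of the two-cover descent of Bruin and
Stoll \cite{BS}, which Krumm applied to these twists. All the arithmetic below
was done by hand and has not been repeated on a computer. The tables give the
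data needed to check each case separately.

\section{$X_1(18)$}\label{sec:18}

This section and the next prove part (1) of Theorem~\ref{thm:main}. By
\cite[Section 2]{KN}, the curve $X_1(18)$ has the model
\[ Y^2=f(X)=X^6+2X^5+5X^4+10X^3+10X^2+4X+1. \]
Krumm proved that every noncuspidal quadratic point on this model has rational
$X$-coordinate (see \cite[Section 2.6 and Lemma 2.7.3]{Kru}, and also
\cite{BBDN}). Put $F(x,z)=z^6f(x/z)$. If $d\in T_B(18)$, there are therefore
integers $x,y,z$ with
\begin{equation}\label{eq:main}
dy^2=F(x,z),\qquad \gcd(x,z)=1.
\end{equation}

Conversely, the cusps are defined over $\Q(\zeta_{18})$, which has no real
quadratic subfield. By Theorem~\ref{thm:KKM}, a solution with $1<d<B$ thus shows
that $d\in T_B(18)$. The values
\[ x/z=1,\ 2,\ 1/2,\ 5/3,\ 3,\ 1/3,\ 3/2,\ 4,\ 2/3 \]
give the elements of $S_{18}$ in order, with $y=11$ for $5/3$ and $y=1$ otherwise.

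From now on we fix a solution of \eqref{eq:main} with $d\ne1$ squarefree. Put
\begin{gather*}
U=x^3-3xz^2-z^3,\qquad P=xz(x+z),\qquad Q=x^2+xz+z^2,\\
V=U+3P,\qquad W=U-3P.
\end{gather*}
Expanding gives $F=(U+P)^2+8P^2$ and $Q^3=U^2+3UP+9P^2$, and hence
\begin{equation}\label{eq:cubes}
V^2+3F=4Q^3,\qquad W^2-9F=-8Q^3.
\end{equation}
All these forms are invariant under $\sigma\colon(x,z)\mapsto(z,-x-z)$, which has
order $3$ and acts on $X=x/z$ by $X\mapsto-1/(X+1)$. We are free to apply
$\sigma$ to our solution, and to change the sign of $(x,z)$ or of $y$. We write
$n$ for the prime-to-$3$ part of $d$.

\subsection{Congruences}

The conditions on $d$ in the next lemma are due to Krumm
\cite[Section 2.6]{Kru}.

\begin{lemma}\label{lem:cong}
\
\begin{enumerate}
\item We have $d>0$, $d\equiv1\Mod8$ and $\gcd(y,6)=1$. Moreover $P$ is even and
$Q$ is odd.
\item Either $d\equiv1\Mod3$ and $3\nmid Q$, or
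\[ d\equiv6\Mod9,\quad x\equiv z\Mod3,\quad Q\equiv3\Mod9,\quad
V\equiv\pm3\Mod{27}. \]
\item No prime other than $3$ divides both $Q$ and $VW$.
\item The Jacobi symbol $\leg zd$ equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $x$ and $z$ are coprime, $P$ is even and $U,Q$ are odd. So $F$ is positive and
$F\equiv1\Mod8$. If $x\not\equiv z\Mod3$, then $3\mid P$ and $3\nmid UQ$, so
$F\equiv1\Mod3$. If $x=z+3j$, then $U\equiv-3z^3\Mod{27}$, $P\equiv2z^3\Mod9$ and
$Q\equiv3\Mod9$. In that case $V\equiv3z^3\Mod{27}$, and \eqref{eq:cubes} gives
$F\equiv6\Mod9$. This proves (1) and (2).

By \eqref{eq:cubes}, a prime $p>3$ dividing $Q$ and $VW$ divides both $V$ and
$W$, and so divides $P$. But $\gcd(P,Q)=1$, which proves (3). Finally
$dy^2\equiv x^6\Mod z$, so (4) follows from (1) and quadratic reciprocity.
\end{proof}

\subsection{The primes dividing $d$}

Let $\tau=\sqrt{-8}$, $k=\Q(\tau)$ and $\rho=1+\tau/2$. Then $\rho$ has norm $3$
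and $\rho^2=\tau-1$. Over $k$ we have $f=g\bar g$, where
\[ g(X)=X^3-(\tau-1)X^2-(\tau+2)X-1. \]
This is a cubic of the shape studied by Shanks \cite{Sha}. It has discriminant
$\rho^4$, its roots are permuted by $\sigma$, and it is irreducible modulo
$\tau/2$. Let $\theta$ be a root, $L=k(\theta)$ and $R=\Z[\theta]$. Since
$f(0)=f(-1)=1$, both $\theta$ and $\theta+1$ are units of $R$. It follows that
$R$ contains $\tau$ and is stable under $\sigma$.

\begin{lemma}\label{lem:L}
The field $L$ is the ray class field of $k$ modulo $\rho^2$. Its ring of integers
is $\OO_k[\theta]$, and its class number is $1$.
\end{lemma}

\begin{proof}
The extension $L/k$ is cyclic of degree $3$, and the square of its conductor
divides $\rho^4$. The ray class group modulo $\rho$ is trivial, and the one
modulo $\rho^2$ is $(\Z/9\Z)^\times/\{\pm1\}$, of order $3$. This gives the
first two claims.

The discriminant of $L$ has absolute value $8^3\cdot3^4$, so the Minkowski bound
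is less than $7$. The primes $\tau/2$ and $\bar\rho$ are inert in $L$, and $5$ is
inert in $k$. That leaves the prime $\mathfrak r$ above $\rho$, which is
principal because $\mathfrak r^3=(\rho)$ and $\mathfrak r^4=(g'(\theta))$.
\end{proof}

Since $R[1/2]=\OO_L[1/2]$, the roots of $f$ modulo an odd prime $p$ correspond to
the primes of $L$ of norm $p$. As $\tau/2\equiv-4\Mod{\rho^2}$, we obtain the
following.

\begin{corollary}\label{cor:roots}
The polynomial $f$ has a root modulo a prime $p>3$ if and only if $p=a^2+2b^2$
for some integers $a,b$ with $a+4b\equiv1\Mod9$. The roots then form two
$\sigma$-orbits if $p\equiv\pm1\Mod9$, and one otherwise.
\end{corollary}

Thus $d\equiv1\Mod{24}$ or $d\equiv33\Mod{72}$, and every prime factor of $n$ has
the form in Corollary~\ref{cor:roots}. Listing the values of $a^2+2b^2$ gives
$135$ such $d$ with $1<d<10{,}000$. After removing $S_{18}$ there remain $87$
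candidates prime to $3$ and $39$ divisible by $3$. Every one of them is named in
the next subsection.

\subsection{Cubes in $\Q(\sqrt{-3d})$}\label{sec:three}

Let $M=\Q(\sqrt{-3d})$, with class number $h$ and discriminant $-D$. Thus $D=3d$
if $3\nmid d$, and $D=n$ if $3\mid d$. In both cases $2$ is inert in $M$, and the
only units are $\pm1$. We write $[u,v]=(u+v\sqrt{-D})/2$ and define
\[ \alpha=[V,y]\quad\text{if }3\nmid d,\qquad
\alpha=[V/3,y]\quad\text{if }3\mid d. \]
By \eqref{eq:cubes}, the norm of $\alpha$ is $Q^3$ in the first case and
$3(Q/3)^3$ in the second. By Lemma~\ref{lem:cong} it is coprime to the trace.
Hence $(\alpha)=\mathfrak a^3$ in the first case. In the second case
$(\alpha)=\pp\mathfrak a^3$, where $(3)=\pp\bar\pp$.

\begin{proposition}\label{prop:A}
Suppose that $3\nmid d$. Then $3\mid h$. Suppose further that the $3$-part of the
class group is cyclic, and let $\gamma=[u,v]$ have norm $m^3$, where $v\ne0$,
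$\gcd(u,m)=1$ and $4m<D$. Then $\gamma\in\alpha^{\pm1}M^{\times3}$ and
$\gcd(v,6)=1$.
\end{proposition}

\begin{proof}
For $\ell=2,3$ the group $(\OO_M/\ell)^\times/(\Z/\ell\Z)^\times$ has order $3$,
and an element $[u,v]$ prime to $\ell$ is trivial in it exactly when
$\ell\mid v$. Since $\gcd(y,6)=1$, the element $\alpha$ is nontrivial in both
groups. So $\alpha$ is not a cube, and the class of $\mathfrak a$ has order $3$.

The element $\gamma$ is prime to $6$ and generates the cube of an ideal. It is
not a cube, because integers of $M$ of norm less than $D/4$ are rational. By
cyclicity $\gamma\in\alpha^{\pm1}M^{\times3}$, so $\gamma$ is nontrivial in both
groups too.
\end{proof}

The class numbers below are obtained by counting reduced binary quadratic forms.
The first assertion of Proposition~\ref{prop:A} excludes the following $55$
candidates.
\[
\begin{array}{r|l}
h&d\\\hline
4&97,241,409\\
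8&193,313,601,649,1321\\
16&937,1201,1969,2497,2881,2953,5449\\
20&1033,1777,2017,2113,2689,3361,3793,4201,5569,5641,5689,6121,6961\\
28&1873,3457,3649,7297,8161,8329\\
32&3697,3817,4057,4561,5209,5401,7009,8089,8929,9241,9337,9601\\
40&4153,4873,5233,5977,6457,9313\\
44&5737,8377\\
76&9697
\end{array}
\]
The second assertion excludes $19$ more, since in each entry below $v$ is
divisible by $2$ or $3$. When $h=36$, the $3$-part is cyclic because the primes
above $7$ have order divisible by $9$.
\[
\begin{array}{rrlr|rrlr}
d&h&\gamma&m&d&h&\gamma&m\\\hline
1129&12&[443,9]&49&6529&24&[550,8]&73\\
1753&12&[80,2]&19&7057&48&[664,6]&67\\
2281&12&[8,2]&19&7177&48&[422,8]&73\\
3001&12&[242,4]&37&7321&24&[746,4]&61\\
4297&24&[260,2]&31&7753&36&[5965,81]&361\\
4657&36&[512,2]&43&8017&48&[155,9]&79\\
4729&36&[8989,87]&361&8761&36&[4367,3]&169\\
5281&24&[245,3]&37&9097&48&[100,2]&31\\
5521&24&[1127,33]&169&9769&36&[44,2]&31\\
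6217&60&[602,8]&73&&&&
\end{array}
\]
The $13$ candidates prime to $3$ that remain are
\begin{equation}\label{eq:left1}
1249,2137,2473,2593,3673,3769,4513,5617,6193,7393,8641,8689,8737.
\end{equation}

\begin{proposition}\label{prop:B}
Suppose that $3\mid d$. Then the class of $\pp$ is a cube. Let $\gamma=[u,v]$
have norm $3^em^3$, where $e\geq2$, $3\nmid em$ and $\gcd(u,3m)=1$. If
$3\nmid h$, then
\begin{equation}\label{eq:link}
\gamma\in\alpha^eM^{\times3}\quad\text{or}\quad\bar\gamma\in\alpha^eM^{\times3}.
\end{equation}
Whenever \eqref{eq:link} holds, so do the following statements.
\begin{enumerate}
\item[(a)] $v$ is odd.
\item[(b)] $u\equiv\pm2^e\Mod9$.
\item[(c)] If $d\equiv\pm1\Mod5$, then $5\nmid u$.
\item[(d)] If $\leg d{11}=1$ and $u^2/\Nm\gamma\not\equiv0,2,4\Mod{11}$, then
$11\mid P$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim follows from $(\alpha)=\pp\mathfrak a^3$. After conjugating
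$\gamma$ if necessary, $\gamma/\alpha^e$ generates the cube of an ideal, and that
ideal is principal if $3\nmid h$. We may now assume that
$\gamma\in\alpha^eM^{\times3}$. Part (a) is proved as in
Proposition~\ref{prop:A}.

For (b), work in $\OO_M/\bar\pp^2=\Z/9\Z$, where the cubes of units are $\pm1$.
By Lemma~\ref{lem:cong}, $\alpha$ is a unit satisfying $\alpha^2\pm\alpha+3=0$,
so $\alpha=\pm2$. Also $\bar\gamma=0$ since $e\ge2$, and so $u=\gamma=\pm2^e$.

In (c) and (d) the prime $\ell=5$ or $11$ is inert in $M$. The elements of norm
$1$ in $\OO_M/\ell$ form a cyclic group of order $\ell+1$, in which
$\alpha/\bar\alpha$ is a cube if and only if $\gamma/\bar\gamma$ is. Their traces
are $V^2/Q^3-2$ and $u^2/\Nm\gamma-2$.

Modulo $5$ the values $f(1),f(2),f(3)$ are nonsquares, so $5\mid P$. Then
$\alpha/\bar\alpha$ has trace $-1$, so it has order $3$ and is not a cube. If $5$
divided $u$, then $\gamma/\bar\gamma\equiv-1$ would be a cube. This proves (c).

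The $\sigma$-orbits in $\mathbb P^1(\F_{11})$ are represented by $0,1,2,-3$,
where $f$ takes the values $1,0,7,6$. So $11\mid P$ or $11\mid y$. In the latter
case $\alpha/\bar\alpha\equiv1$. Then $\gamma/\bar\gamma$ has order dividing $4$,
and its trace is $0$ or $\pm2$. This proves (d).
\end{proof}

The class of $\pp$ is not a cube for the following ten values of $n=d/3$. For
$n=3299$ the class group is $\Z/3\Z\oplus\Z/9\Z$.
\[
\begin{array}{c|cccccccccc}
n&59&491&563&1067&1427&1763&2243&2579&3011&3299\\\hline
h&3&9&9&12&15&12&15&21&21&27\\
\text{order of }\pp&3&9&9&6&15&12&15&21&21&9
\end{array}
\]
In the next table, the entries on the left violate (a) and those on the right
violate (b).
\[
\begin{array}{rrll|rrll}
n&h&\gamma&\Nm\gamma&n&h&\gamma&\Nm\gamma\\\hline
179&5&[16,2]&3^5&347&5&[25,1]&3^5\\
227&5&[8,2]&3^5&827&7&[89,1]&3^7\\
587&7&[80,2]&3^7&1499&13&[749,1]&3^2\cdot25^3\\
1163&7&[64,2]&3^7&1523&7&[85,1]&3^7\\
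1283&11&[296,22]&3^{11}&1667&13&[79,5]&3^2\cdot11^3\\
1979&23&[94,4]&3^4\cdot5^3&1811&23&[181,7]&3^5\cdot5^3\\
2123&14&[16,2]&3^7&2267&11&[209,43]&3^2\cdot49^3\\
2411&23&[52,2]&3^2\cdot7^3&2651&26&[43,1]&3^2\cdot5^3\\
2459&19&[34,4]&3^4\cdot5^3&2939&29&[97,1]&3^2\cdot7^3\\
2963&13&[178,4]&3^2\cdot13^3&3251&31&[193,1]&3^4\cdot5^3
\end{array}
\]
Two values violate (c). For $n=947$ we have $h=5$, and $[5,1]$ has norm $3^5$.
For $n=3323$ we have $h=17$, and $[95,1]$ has norm $3^2\cdot7^3$.

For $n=1931$ we have $h=21$. The element $[32,2]$ has norm $3^7$, while $[76,2]$
has norm $15^3$ and is not a cube. So $\alpha$ is $[32,\pm2]\cdot[76,2]^j$ times
a cube, for some $j$. This gives $\alpha\equiv1\Mod2$, which is impossible as $y$
is odd.

The six multiples of $3$ that remain are
\begin{equation}\label{eq:left2}
1329,\ 2913,\ 3057,\ 3273,\ 4713,\ 6297.
\end{equation}

\subsection{A condition at $11$}\label{sec:eleven}

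\begin{lemma}\label{lem:eleven}
Suppose that $d\ne33$. Let $n_0$ be the part of $d$ prime to $33$, and put
$H=(x-z)(x+2z)$. Then $\leg H{n_0}$ equals the Hilbert symbol $(H,33d)_{11}$.
\end{lemma}

\begin{proof}
We have $f(1)=f(-2)=33$. So $H$ is nonzero and prime to $n_0$, and $33d$ is a
nonzero square modulo every prime factor of $H$ other than $3$ and $11$. Also
$33d$ is a square in $\mathbb R$ and in $\Q_2$. It is a square in $\Q_3$ if
$3\mid d$, and otherwise $H\equiv1\Mod3$ is one. Hence $(H,33d)_v=1$ at all
places $v$ not dividing $11n_0$, and the product formula gives the result.
\end{proof}

Consider the following four values, all of which are squares modulo $11$. The
last column has one root of $f$ modulo $n$ from each $\sigma$-orbit.
\[
\begin{array}{rrrllcl}
d&n&h&\gamma&\Nm\gamma&u^2/\Nm\gamma\bmod11&r\\\hline
1329&443&5&[23,1]&3^5&1&77\\
2913&971&15&[-1453,5]&3^5\cdot13^3&7&-96,\ -203\\
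4713&1571&17&[211,7]&3^5\cdot5^3&1&647\\
6297&2099&19&[49,1]&3^2\cdot5^3&1&737
\end{array}
\]
Condition \eqref{eq:link} has to be checked for $n=971$. Here $[1,1]$ has norm
$3^5$, while $[7,3]$ has norm $13^3$ and is not a cube. For a suitable sign of
$y$, therefore, $\alpha^5$ is $[1,1]\cdot[7,3]^j$ times a cube. Modulo
$\bar\pp^2$ this reads $\pm2^5\equiv5^j\Mod9$. So we may take $j=1$, and
$[1,1]\cdot[7,3]=\gamma$.

In all four cases Proposition~\ref{prop:B}(d) gives $11\mid P$. Then $H$ is a
nonzero square modulo $11$, being congruent to $x^2$ or $9z^2$. By
Lemma~\ref{lem:eleven}, $H$ is a square modulo $n$. We may assume that
$x/z\equiv r\Mod n$ for a listed $r$, but in each case $(r-1)(r+2)$ is a
nonsquare. These four values are excluded.

Next let $d=6193=11\cdot563$. The roots of $f$ modulo $11$ form a single orbit,
so we may assume that $11\mid x-z$. If $121$ divided $x-z$ we would have
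$563y^2\equiv3z^6\Mod{11}$, which is impossible. So $11$ divides $H$ exactly
once, and Lemma~\ref{lem:eleven} gives $\leg H{563}=\leg{3\cdot563}{11}=-1$. The
roots of $f$ modulo $563$ are $3/19$, $-19/22$ and $-22/3$. At these roots $H$
is, up to squares, $-41$, $-41$ and $1$. Since $-41\equiv236^2\Mod{563}$, this
value is excluded too.

\subsection{Squares in the sextic field}\label{sec:two}

Put $\xi=x-\theta z$, an element of $R$ of absolute norm $dy^2$. For each prime
$p\mid dy$, the only prime of $L$ above $p$ that divides $\xi$ is the one
attached to the root $x/z\bmod p$. So $(\xi)$ is the square of an ideal times the
product of these primes over $p\mid d$.

\begin{lemma}\label{lem:square}
If $\Delta\in R$ has odd norm and $(\xi\Delta)$ is the square of an ideal, then
one of $\pm\xi\Delta$ is a square in $L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:L} we have $\xi\Delta=\eta\mu^2$ with $\eta$ a unit and
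$\mu\in\OO_L$. Since $\OO_L=R+(\tau/2)R$, the ring $R$ contains $2\OO_L$ and the
square of every element of $\OO_L$. The quotient $R/2\OO_L$ is the field $\F_8$,
in which $\mu^2$ is nonzero. Hence $\eta\in R$.

The units of $L$ modulo $\pm$squares form a group of order $4$. The element
$\phi=\rho+\theta^{-1}$ satisfies $\phi^2=\theta$, so it is a unit, and it is not
in $R$. Thus $\phi,\sigma\phi,\sigma^2\phi$ represent nontrivial classes. Their
product is $\pm1$, so they represent all three. None of these classes meets $R$,
so $\eta$ lies in the trivial class.
\end{proof}

A root $r$ of $f$ modulo $p$ defines a homomorphism $R\to\F_p$, which we write as
$\Delta\mapsto\Delta(r)$. The value $\tau(r)$ depends only on the orbit of $r$,
and two different orbits give opposite values.

\begin{proposition}\label{prop:spin}
Suppose that $n$ is prime, and let $r=x/z\bmod n$. Let $\Delta\in R$ satisfy
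$\Delta(r)=0$ and $\Nm_{L/k}\Delta=a+b\tau$, where $a^2+8b^2\in\{d,9d\}$. If
$3\mid d$, assume also that $a-b\equiv1\Mod3$. Then $(r-r')\Delta(r')$ is a
square modulo $n$ for every root $r'$ of $f$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:square} applies to $\Delta$, and $\xi(r')=z(r-r')$. If $3\nmid d$,
then $-1$ and $z$ are squares modulo $n$ by Lemma~\ref{lem:cong}, and we are
done.

If $3\mid d$, choose the sign of $(x,z)$ so that $z\equiv1\Mod3$. Then $z$ is
again a square modulo $n$. Modulo $\bar\rho$ we have $\tau\equiv-1$, so
$\Nm_{L/k}\xi\equiv U+2P\equiv1$ and $\Nm_{L/k}\Delta\equiv1$. Thus $-\xi\Delta$
is not a square, and $\xi\Delta$ is one.
\end{proof}

When $r'$ is in the orbit of $r$, the symbol $\leg{\Delta(r')}n$ is an analogue
of the spin of a prime ideal studied in \cite{FIMR}.

The following table has a row for each orbit of roots modulo $n$. In every row
$(r-r')\Delta(r')$ is a nonsquare, so these twelve values of $d$ are excluded.
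\[
\begin{array}{rllrrrr}
d&\Delta&\Nm_{L/k}\Delta&r&\tau(r)&r'&\Delta(r')\\\hline
1249&\theta^2+(\tau-1)\theta+\tau&-31-6\tau&278&203&309&728\\
2137&(2\tau-3)\theta+\tau+2&-43+6\tau&722&-349&-334&854\\
2473&\theta^2+\tau\theta+7&-25+52\tau&1176&-808&1143&-403\\
2593&\theta^2+2\theta+4&1+18\tau&-319&144&449&249\\
2593&\tau\theta^2+(\tau+9)\theta+4-2\tau&1-18\tau&449&-144&-319&717\\
3057&-6\theta^2+(4\tau-5)\theta+3\tau+4&-55-2\tau&104&482&427&670\\
3273&3\theta^2+(5-3\tau)\theta-2\tau-3&35+16\tau&86&66&-464&-29\\
3673&2\theta^2+(\tau+1)(1-\theta)&-55-9\tau&1588&402&1887&2912\\
3673&\theta^2+(2-\tau)\theta+4&17+64\tau&1887&-402&1588&-1374\\
4513&(\theta+1)^2-2\tau&65+6\tau&2044&-763&222&1612\\
7393&\tau(\theta^2+\theta+1)+3\theta+1&79+12\tau&-2505&-3087&908&-206\\
8641&(\tau+2)(\theta^2+\theta+1)-1&53-27\tau&-1059&322&-4007&-2670\\
8641&(\tau+5)\theta+8&53+27\tau&-4007&-322&-1059&-645\\
8689&\theta^2+(2\tau-1)\theta+\tau+1&-83-15\tau&2937&1153&139&1999\\
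8737&(\tau-1)\theta^2+(\tau-2)(\theta+1)&-5+33\tau&-879&3442&-1979&2264
\end{array}
\]
The norms can be checked from the formula
\begin{align*}
\Nm_{L/k}(a+b\theta+c\theta^2)={}&a^3+b^3+c^3+(\tau-1)(a^2b+b^2c+2ac^2)\\
&-(\tau+2)(ab^2+bc^2)-3a^2c+(7-\tau)abc.
\end{align*}

The composite value $d=5617=41\cdot137$ is handled in the same way. The elements
$\Delta_1=2+(\tau+2)\theta-\theta^2$ and $\Delta_2=\Delta_1+1$ have relative
norms $3-2\tau$ and $3-4\tau$, and so absolute norms $41$ and $137$. Here are
their values at the roots of $f$, listed in the order $r,\sigma r,\sigma^2r$.
\[
\begin{array}{c|rrr|rrr}
&\multicolumn{3}{c|}{\text{mod }41}&\multicolumn{3}{c}{\text{mod }137}\\
r&4&8&9&-9&-17&60\\\hline
\Delta_1(r)&0&7&14&-1&43&-8\\
\Delta_2(r)&1&8&15&0&44&-7
\end{array}
\]
We may assume that $x/z\equiv4\Mod{41}$. Then one of
$\pm\xi\Delta_1\sigma^j(\Delta_2)$ is a square, for some $j\in\{0,1,2\}$. Modulo
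$41$ the numbers $-1,5,8$ are squares and $7,14,15$ are not. Evaluating at $8$
and $9$ therefore forces $j=2$ and $\leg z{41}=-1$. Now
$x/z\equiv-17\Mod{137}$, and evaluating at $-9$ shows that $-56z\equiv81z$ is a
square modulo $137$. Hence $\leg zd=-1$, contrary to Lemma~\ref{lem:cong}.

Of the values in \eqref{eq:left1} and \eqref{eq:left2}, only $3769$ is left.

\section{The twist of $X_1(18)$ by $3769$}\label{sec:3769}

Let $d=3769$ and $K=\Q(\sqrt d)$, a field of class number $1$. By
\eqref{eq:cubes}, the element $\beta=(W+3y\sqrt d)/2$ has norm $-2Q^3$. We
determine $\beta$ up to cubes using the primes $2$ and $13$, and then reach a
contradiction at $89$.

\subsection{The prime $2$}

The field $M$ has class number $24$, and $\gamma=[127,1]$ has norm $19^3$. By
Proposition~\ref{prop:A} we can choose the sign of $y$ so that
$\alpha\in\gamma M^{\times3}$. Then $\alpha\equiv\gamma\Mod2$, which says that
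$V\equiv3y\Mod4$. Since $W\equiv V\Mod4$, the element $\beta$ lies in the prime
$\mathfrak q=(2,(1+\sqrt d)/2)$. By Lemma~\ref{lem:cong}, the ideal $(\beta)$ is
therefore $\mathfrak q$ times a cube. The same is true of the ideals generated by
\[ \beta_0=\frac{-161+3\sqrt d}2\qquad\text{and}\qquad
\beta_1=\frac{3131+51\sqrt d}2, \]
whose norms are $-2\cdot10^3$ and $-2$.

\subsection{The prime $13$}

\begin{lemma}\label{lem:beta}
We have $\beta\in\beta_0K^{\times3}$.
\end{lemma}

\begin{proof}
Embed $K$ and $M$ in $\Q_{13}$ so that $\sqrt d\equiv5$ and $\sqrt{-D}\equiv4$.
Then $\beta_0\equiv5$, $\beta_1\equiv3$ and $\gamma\equiv7$, and the nonzero
cubes modulo $13$ are $\pm1,\pm5$. The elements of $K^\times$ that generate the
cube of an ideal form a group of order $3$ modulo $K^{\times3}$. This group
injects into $\Q_{13}^\times/\Q_{13}^{\times3}$, because $\beta_1/\beta_0$ has
nontrivial image. It is thus enough to show that $\beta$ is a cube in $\Q_{13}$.

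Put $Y=y\sqrt d$. Then $Y^2=F$, $\alpha\equiv(V+6Y)/2$ and $\beta=(W+3Y)/2$.
There are six $\sigma$-orbits in $\mathbb P^1(\F_{13})$, and $F$ is a nonsquare
on those of $1$ and $-3$. Up to a common cube factor, the other four give the
following residues.
\[
\begin{array}{c|ccc}
x/z&(V,W,Y)&(\alpha,\bar\alpha)&(\beta,\bar\beta)\\\hline
\infty&(1,1,1)&(10,4)&(2,-1)\\
2&(6,9,5)&(5,1)&(-1,10)\\
3&(1,7,2)&(0,1)&(0,7)\\
9&(9,2,5)&(0,9)&(2,0)
\end{array}
\]
The opposite sign of $Y$ reverses both pairs. Since $\alpha\bar\alpha=Q^3$ and
$\beta\bar\beta=-2Q^3$, either member of a pair determines the cube class of the
other.

The class of $\alpha$ is that of $7$, which consists of $\pm4,\pm6$. This happens
only in the first and last rows, with the opposite sign of $Y$. In both cases
$\bar\beta$ is in the class of $2$, so $\beta=-2Q^3/\bar\beta$ is a cube.
\end{proof}

\subsection{The prime $89$}

The element $\Delta=\theta^2+(2\tau-2)\theta+\tau+2$ has relative norm
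$-59+6\tau$ and absolute norm $3769$. The roots of $f$ modulo $3769$ form one
orbit. After applying a power of $\sigma$, which changes neither $\alpha$ nor
$\beta$, Lemma~\ref{lem:square} shows that one of $\pm\xi\Delta$ is a square.
Modulo $89$ we have
\[
\begin{array}{c|rrr|rrr}
r&8&10&-10&-5&17&-22\\\hline
\tau(r)&9&9&9&-9&-9&-9\\
\Delta(r)&25&4&-49&29&31&27
\end{array}
\]
Here $-1$ and the first three values of $\Delta$ are squares, and the last three
are not. So $x-rz$, when nonzero, is a square for the first three roots and a
nonsquare for the last three. Running through $\mathbb P^1(\F_{89})$, one finds
that this is possible only for $x/z\in\{-4,30,66\}$, which is the orbit of $-4$.

Since $W(-4,1)=-89$, we get $\beta/\bar\beta\equiv-1\Mod{89}$. The prime $89$ is
inert in $K$, so by Lemma~\ref{lem:beta} the element $\beta_0/\bar\beta_0$ is a
cube in the norm one group, which has order $90$. Its $15$th power must then be
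$\pm1$. However, its trace is $-161^2/2000-2\equiv-11$. The trace of its cube is
therefore $37$, and that of its $15$th power is
\[ 37^5-5\cdot37^3+5\cdot37\equiv-1\not\equiv\pm2\Mod{89}. \]
This contradiction excludes $3769$, and part (1) of Theorem~\ref{thm:main} is
proved. \qed

\section{$X_1(13)$ and $X_1(16)$}\label{sec:1316}

For part (2) of Theorem~\ref{thm:main} it suffices to exhibit points. The models
in \cite[Section 2]{KN} can be written as
\begin{align*}
X_1(13)&:\ Y^2=(X^3-X^2-2X+1)^2+4X^2(X-1)^2,\\
X_1(16)&:\ Y^2=X(X^2+1)(X^2+2X-1).
\end{align*}
The squarefree part of the first right-hand side runs through $S_{13}$, in order,
at
\[ X=2,\ \tfrac2{13},\ \tfrac32,\ 3,\ \tfrac9{10},\ \tfrac19,\ \tfrac43,\ 4,\
\tfrac53,\ -\tfrac1{15},\ \tfrac52,\ \tfrac9{16},\ \tfrac54,\ 5. \]
That of the second runs through $S_{16}$ at
\[ X=-11,\ -5,\ -\tfrac52,\ -4,\ -3,\ -2,\ -\tfrac{12}5,\ 9,\ -\tfrac43,\ 2,\
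\tfrac43,\ 3,\ \tfrac54,\ 7,\ 4,\ -\tfrac32,\ -\tfrac73,\ -\tfrac94. \]
None of the resulting quadratic fields lies in $\Q(\zeta_N)$, so these points are
not cusps, and Theorem~\ref{thm:KKM} applies. \qed

\section{Comparison with the proof of Banwait and Derickx}\label{sec:compare}

For $N=18$, the proof in \cite{BD} runs a two-cover descent in Magma and bounds
the torsion of $J_1(18)$ over quadratic fields. It then uses modular symbols and
Kato's theorem to discard twists of analytic rank zero. For nine further twists
it computes generators of the Mordell--Weil group and runs the Mordell--Weil
sieve. The three undecided values are those for which no generators were found.

Our proof starts from the same reduction, due to Krumm. After that it needs class
groups of quadratic fields, one sextic field of class number $1$, and quadratic
reciprocity. Six of the nine sieved twists, namely $681$, $1761$, $5281$, $6217$,
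$7057$ and $7321$, are each excluded by a class number and one norm identity. So
are the three undecided values $2841=3\cdot947$, $4729$ and $9969=3\cdot3323$.
The other three sieved twists are $1329$, $2913$ and $3769$. The argument is
still a finite case check, and we do not claim that our conditions suffice beyond
this range.

\section{Future research}\label{sec:future}

It remains to simplify the upper bounds in parts (1) and (3) of
Theorem~\ref{thm:BD}. The sextic of $X_1(13)$ factors over $\Q(i)$ into two cyclic
cubics, so Section~\ref{sec:two} should have an analogue there. We know of no
analogue of \eqref{eq:cubes} over $\Q$, however, and the computations of
\cite{BD} show that two-cover descent alone is not enough. For $X_1(16)$, every
twist has rational Weierstrass points. An argument of the present kind would
therefore need a separate treatment of the covers to which those points lift.

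\end{document}
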